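\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{obs}{Observation}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Blaschke Manifolds and Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Song's theorem that a Blaschke manifold with an adapted complex structure on its entire tangent bundle is a compact rank-one symmetric space. Along each geodesic, a quotient of Jacobi fields continues to a periodic meromorphic function whose poles are simple and occur only at multiples of the half-period. By Liouville's theorem its derivative is even, and this says precisely that the geodesic symmetries preserve the metric. The argument treats all dimensions and all cohomology types at once, and uses no algebraic geometry, algebraic topology or volume comparison.
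\end{abstract}

\section{Introduction}

Let $(M,g)$ be a compact connected Riemannian manifold. One says that $M$ is \emph{Blaschke} if its injectivity radius and its diameter agree, and \emph{Zoll} if its unit-speed geodesics are closed and share one least period. The first condition implies the second. Both hold on the compact rank-one symmetric spaces (CROSSes), which by Cartan's classification are $S^n$, $\mathbb{RP}^n$, $\mathbb{CP}^n$, $\mathbb{HP}^n$ and $\mathbb{OP}^2$ with multiples of their standard metrics.

\medskip
\noindent\textbf{Blaschke conjecture.} The CROSSes are the only Blaschke manifolds.
\medskip

The cases of $S^n$ and $\mathbb{RP}^n$ were settled by Green, Berger, Kazdan, Weinstein and Yang; see \cite{Be78,M13} for the history. A more recent line of work assumes that $TM$ carries an adapted complex structure in the sense of \cite{GS91,LS91,Sz91}. Under this assumption, rigidity of Zoll metrics was proved by Burns and Leung \cite{BL18} for spheres, by Li and Song \cite{LiS25} for type $\mathbb{CP}^n$, and by Song \cite{S25} for type $\mathbb{HP}^2$. Song \cite[Theorem~1.1]{S26} then proved the following.

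\begin{thm}\label{main}
Let $(M,g)$ be a Blaschke manifold. If there is an adapted complex structure defined on all of $TM$, then $(M,g)$ is a compact rank-one symmetric space.
\end{thm}

Song's proof refers the spherical, real and complex types to the results just mentioned. For the other two types it compactifies $TM$ to a Fano manifold, which is identified by means of bend-and-break, classification theorems of Occhetta and Mukai, and the Hwang--Mok recognition theorem. A preprint of OpenAI \cite{OAI26} gives a proof of the whole Blaschke conjecture, and hence a second route to Theorem~\ref{main}. It combines a sharp lower bound for the volume, topological upper bounds obtained type by type, and Szab\'o's theorem on harmonic manifolds.

We prove Theorem~\ref{main} without any of these results. The starting point is the following.

\begin{obs}\label{key}
The geodesic symmetry at a point $p$ preserves the metric as soon as a certain matrix function $F$, attached to each geodesic through $p$, is odd up to a constant. The hypotheses of Theorem~\ref{main} force this through the position of the poles of $F$ alone.
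\end{obs}

Here $F(t)$ is the quotient of the cosine-like Jacobi fields by the sine-like ones; normal to a great circle of the unit sphere it equals $\cot t$. Scale $M$ to have diameter $\pi$. The adapted complex structure continues $F$ to a meromorphic function on $\C$ with negative imaginary part in the upper half-plane, so that its poles are real and simple. The Blaschke condition makes the normal part of $F$ periodic with period $2\pi$, with poles in $\pi\Z$. Since $z\mapsto -z$ fixes each point of $\pi\Z$ modulo $2\pi$, the poles cancel in $F(z)+F(-z)$, and Liouville's theorem finishes the argument.

The function $F$ is not new. Its inverse, with the meromorphic continuation and the sign of the imaginary part, was introduced by Lempert and Sz\H{o}ke \cite{LS91,Sz91}, and Lemma~\ref{wronski} and Proposition~\ref{extend} below are essentially theirs. We include the short proofs. Chen \cite[Section~4]{C21} used $-F$ and the formula for its derivative to bound the growth of Jacobi fields. For surfaces, Aguilar \cite[Proposition~8.1]{A11} noted that periodicity of Jacobi fields turns the corresponding scalar function into a rational one. On the real axis, the normal part of $-F$ is also the graph matrix of \cite[Section~3]{OAI26}, where its poles are analyzed for the volume estimate. What we add is Observation~\ref{key}, which leads from these facts directly to the symmetry of $M$.

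Apart from textbook Riemannian geometry and complex analysis, we quote only the classical fact that the geodesics of a Blaschke manifold are closed (Proposition~\ref{period}). Both \cite{S26} and \cite{OAI26} quote it as well.

\section{The Jacobi cotangent}

This section defines $F$, relates it to the metric, and computes it on the model spaces.

\subsection{Definitions and conventions}

Throughout, $(M,g)$ is compact and connected, of dimension $m\geq1$. Geodesics are defined on all of $\R$ and may have any constant speed.

\begin{defn}[\cite{LS91}]
For a geodesic $\gamma$, let
\[
\phi_\gamma:\C\to TM,\qquad \phi_\gamma(\sigma+i\tau)=\tau\gamma'(\sigma).
\]
A complex structure $J$ on the smooth manifold $TM$ is \emph{adapted} if all the maps $\phi_\gamma$ are holomorphic.
\end{defn}

Multiplying $g$ by a constant changes neither the geodesics nor this notion. We may therefore assume that every Blaschke manifold under consideration has diameter $\pi$. We use the following result \cite[Chapter~5]{Be78}, \cite[Corollary~1]{M13}.

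\begin{prop}\label{period}
In a Blaschke manifold of diameter $\pi$, every unit-speed geodesic satisfies $\gamma(t+2\pi)=\gamma(t)$ for all $t$.
\end{prop}

Fix $p\in M$ and a unit vector $v$ in $E:=T_pM$, and put $\gamma(t)=\exp_p(tv)$. Define linear maps $A(t),B(t):E\to T_{\gamma(t)}M$ by requiring $Ax$ and $Bx$ to be Jacobi fields along $\gamma$ for each $x\in E$, with
\[
A(0)=0,\quad A'(0)=I,\qquad B(0)=I,\quad B'(0)=0.
\]
Primes on fields along $\gamma$ are covariant derivatives, and a star denotes the adjoint with respect to $g=\langle\cdot,\cdot\rangle$. Recall that
\begin{equation}\label{dexp}
A(t)x=t\,d(\exp_p)_{tv}(x).
\end{equation}

\begin{defn}
Let $\Omega\subset\R$ be the open set on which $A(t)$ is invertible. The \emph{Jacobi cotangent} of $\gamma$ is
\[
F:\Omega\to\End(E),\qquad F(t)=A(t)^{-1}B(t).
\]
\end{defn}

By \eqref{dexp}, $\Omega$ contains every $t\neq0$ with $|t|$ less than the injectivity radius. We have $A(t)v=t\gamma'(t)$ and $B(t)v=\gamma'(t)$, and both $A(t)$ and $B(t)$ send $v^\perp$ into $\gamma'(t)^\perp$. Hence
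\begin{equation}\label{block}
F(t)v=t^{-1}v,\qquad F(t)(v^\perp)\subset v^\perp.
\end{equation}

\begin{lem}\label{wronski}
On $\Omega$ we have $F'=-(A^*A)^{-1}$. Moreover, $F(t)=t^{-1}I+O(t)$ as $t\to0$, and $F(t)$ is symmetric for small $t>0$.
\end{lem}

\begin{proof}
The Wronskian of two Jacobi fields is constant. Evaluating at $t=0$ gives $A^*A'=(A')^*A$ and $A^*B'-(A')^*B=-I$. Substituting $B=AF$, we obtain
\[
-I=A^*A'F+A^*AF'-(A')^*AF=A^*AF'.
\]
In a parallel frame, $A=tI+O(t^3)$ and $B=I+O(t^2)$, which gives the expansion of $F$. Finally, for small $t>0$ the matrix $F-F^*$ has derivative zero, and it tends to $0$ with $t$.
\end{proof}

Thus $F'$ determines the metric in normal coordinates along $\gamma$.

\subsection{The Jacobi cotangent of a CROSS}

The following computation is only an illustration and is not used in the proof. On a CROSS of diameter $\pi$, the operator $R(\cdot,\gamma')\gamma'$ is parallel, and its eigenvalues on $\gamma'^\perp$ lie in $\{1,\frac14\}$. The resulting eigenvalues of $F(t)$ on $v^\perp$ have these multiplicities:
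\[
\begin{array}{c|ccccc}
 & S^n & \mathbb{RP}^n & \mathbb{CP}^n & \mathbb{HP}^n & \mathbb{OP}^2\\ \hline
\cot t & n-1 & 0 & 1 & 3 & 7\\
\frac12\cot\frac t2 & 0 & n-1 & 2n-2 & 4n-4 & 8
\end{array}
\]
Both functions are $2\pi$-periodic, have poles only in $\pi\Z$, and map the upper half-plane to the lower one. Both are also odd. We now show that, up to a constant, the last property follows from the others.

\section{Rigidity of periodic meromorphic functions}

\begin{prop}\label{odd}
Let $f$ be a meromorphic function on $\C$ such that:
\begin{enumerate}
\item $f(\bar z)=\overline{f(z)}$, and $\im f(z)\leq0$ whenever $\im z>0$ and $z$ is not a pole;
\item $f(z+2\pi)=f(z)$;
\item every real pole of $f$ lies in $\pi\Z$.
\end{enumerate}
Then $f(z)+f(-z)$ is constant. In particular, $f'$ is even.
\end{prop}

\begin{proof}
At a pole $z_0$ of order $k$ we have $r^kf(z_0+re^{i\theta})\to ce^{-ik\theta}$ as $r\to0^+$, with $c\neq0$. The limit has positive imaginary part for some $\theta$, and for some $\theta\in(0,\pi)$ if $k\geq2$. By (1), there are therefore no poles in the upper half-plane, hence none in the lower one, and the real poles are simple.

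Put $u(z)=f(z)+f(-z)$. For $z_0\in\pi\Z$, condition (2) gives
\[
u(z_0+\zeta)=f(z_0+\zeta)+f(z_0-\zeta),
\]
and the two simple polar parts cancel. By (3), $u$ is entire.

For $\im z>0$, write $f(z)=h(e^{iz})$, where $h$ is holomorphic on the punctured unit disc and $\im h\leq0$. The singularity of $h$ at $0$ is not essential, by the Casorati--Weierstrass theorem, and is not a pole, by the limit above. So $f$ is bounded on $\{\im z\geq1\}$, and by conjugation on $\{\im z\leq-1\}$. Thus $u$ is bounded on $\{|\im z|\geq1\}$. Being continuous and periodic, it is also bounded on the remaining strip. By Liouville's theorem, $u$ is constant.
\end{proof}

\section{Blaschke manifolds with adapted complex structure}

We first derive condition (1) of Proposition~\ref{odd} from the adapted complex structure. The Blaschke condition will then supply (2) and (3).

\subsection{Continuation of the Jacobi cotangent}

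We identify elements of $\End(E^\C)$ with matrices by means of an orthonormal basis of $E$.

\begin{prop}[Lempert--Sz\H{o}ke]\label{extend}
Suppose that $TM$ has an adapted complex structure $J$. Then $F$ extends from $\Omega$ to a meromorphic function on $\C$ with values in symmetric matrices, and $F(\bar z)=\overline{F(z)}$. At all points of the upper half-plane outside a closed discrete subset of $\C$, the matrix $\im F(z)$ is negative definite.
\end{prop}

\begin{proof}
The Levi-Civita connection splits each tangent space of $TM$ into a horizontal and a vertical copy of a tangent space of $M$. Accordingly, we write its elements as pairs. The Cauchy--Riemann equation for $\phi_c$ at $z=0$, where $c$ is the geodesic with $c'(0)=w$, reads
\begin{equation}\label{real}
J(w,0)=(0,w)\qquad\text{along the zero section.}
\end{equation}

Let $Y$ be a Jacobi field along $\gamma$, and realize it as the variation field of a smooth family of geodesics $\gamma_s$ with $\gamma_0=\gamma$. Put $\widehat Y(z)=\partial_s|_{s=0}\,\phi_{\gamma_s}(z)$. Each $\phi_{\gamma_s}$ is holomorphic, and $\partial_s$ commutes with $\partial_{\bar z}$ in a holomorphic chart. Hence $\widehat Y$ is a holomorphic section of the rank-$m$ holomorphic bundle $\mathcal T:=\phi_\gamma^*(T(TM),J)$ over $\C$. Differentiating $\tau\gamma_s'(\sigma)$ in $s$ gives
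\begin{equation}\label{hat}
\widehat Y(\sigma+i\tau)=\bigl(Y(\sigma),\,\tau Y'(\sigma)\bigr).
\end{equation}
In particular, $\widehat Y$ depends only on $Y$, and does so real-linearly.

Let $\widehat A(z),\widehat B(z):E^\C\to\mathcal T_z$ be the complex-linear maps that send $x\in E$ to $\widehat{Ax}(z)$ and $\widehat{Bx}(z)$. They are holomorphic in $z$. For $t\in\Omega$, \eqref{hat} shows that $\widehat A(t)$ maps $E$ onto the horizontal space, so $\widehat A(t)$ is invertible by \eqref{real}. Consequently, $\widehat A$ is invertible outside a closed discrete set $P\subset\C$, and $\widehat A^{-1}\widehat B$ is meromorphic on $\C$. By \eqref{hat} it equals $F$ on $\Omega$, so we call it $F$ as well. It is real and symmetric on a real interval by Lemma~\ref{wronski}. The identity theorem now shows that it is symmetric everywhere and that $F(\bar z)=\overline{F(z)}$.

Let $z=\sigma+i\tau\notin P$ with $\tau>0$, and suppose that $x\in E$ lies in the kernel of the real symmetric matrix $\im F(z)$. Then $y:=F(z)x$ lies in $E$, and the Jacobi field $Y=Bx-Ay$ satisfies $\widehat Y(z)=0$. By \eqref{hat}, $Y(\sigma)=Y'(\sigma)=0$. Thus $Y=0$, and $x=Y(0)=0$. So $\im F$ is nondegenerate on the connected set $\{\im z>0\}\setminus P$, and its signature is constant there. By Lemma~\ref{wronski}, the Laurent expansion of $F$ at $0$ is $z^{-1}I+O(z)$. Hence $\im F(i\tau)=-\tau^{-1}I+O(\tau)$ is negative definite for small $\tau>0$.
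\end{proof}

\subsection{Proof of Theorem~\ref{main}}

From now on, $(M,g)$ is a Blaschke manifold of diameter $\pi$ with an adapted complex structure on $TM$. Fix $p\in M$, and let $\Delta=\{w\in E:|w|<\pi\}$.

\medskip
\noindent\textbf{Summary of proof.} Propositions~\ref{odd} and~\ref{extend} show that $F'$ is even, which means that the geodesic symmetry at $p$ is an isometry away from the cut locus (Proposition~\ref{local}). Since geodesics close up, it extends by the identity across the cut locus (Proposition~\ref{global}). So $M$ is symmetric, and periodicity forces its rank to be one.

\begin{prop}\label{local}
The metric $\exp_p^*g$ on $\Delta$ is invariant under $w\mapsto-w$.
\end{prop}

\begin{proof}
Fix a unit vector $v\in E$, and let $x\in v^\perp$. Since $x\perp v$, the Jacobi fields $Ax$ and $Bx$ are variation fields of families of \emph{unit-speed} geodesics. By Proposition~\ref{period},
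\begin{equation}\label{jper}
A(t+2\pi)x=A(t)x,\qquad B(t+2\pi)x=B(t)x\qquad(x\in v^\perp).
\end{equation}
The injectivity radius is $\pi$, so every $t$ with $0<|t|<\pi$ lies in $\Omega$. For such $t$, \eqref{block} and \eqref{jper} give $t+2\pi\in\Omega$ and $F(t+2\pi)x=F(t)x$.

Consider the meromorphic function $f(z)=x^{\mathsf t}F(z)x$. It satisfies condition (1) of Proposition~\ref{odd}, by Proposition~\ref{extend} and continuity. It satisfies (2) by the preceding paragraph and the identity theorem. It has no real pole with $0<|t|<\pi$, so (3) follows from (2). Therefore $f'$ is even.

For $0<|t|<\pi$, the symmetric operators $F'(t)$ and $F'(-t)$ thus have the same quadratic form on $v^\perp$. By \eqref{block}, both preserve $v^\perp$ and send $v$ to $-t^{-2}v$. Hence $F'(t)=F'(-t)$, and Lemma~\ref{wronski} gives $A(t)^*A(t)=A(-t)^*A(-t)$. By \eqref{dexp}, this says that
\[
|d(\exp_p)_{tv}(y)|=|d(\exp_p)_{-tv}(y)|\qquad(y\in E,\ 0<|t|<\pi).
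\]
Since $v$ was arbitrary and the assertion is trivial at $w=0$, the proposition follows.
\end{proof}

\begin{prop}\label{global}
The formula $s_p(\exp_pw)=\exp_p(-w)$, for $w\in\overline\Delta$, defines an isometry $s_p$ of $M$.
\end{prop}

\begin{proof}
By the Blaschke condition, $\exp_p$ maps $\Delta$ diffeomorphically onto the open ball $U=\{q:d(p,q)<\pi\}$, and maps $\partial\Delta$ onto $M\setminus U$. For $w\in\partial\Delta$, Proposition~\ref{period} gives $\exp_p(-w)=\exp_pw$. So $s_p$ is a well-defined involution that fixes $M\setminus U$ pointwise. It is continuous, because $\exp_p:\overline\Delta\to M$ is a continuous surjection of compact Hausdorff spaces and hence a quotient map. By Proposition~\ref{local}, it preserves the lengths of curves in $U$.

We claim that $d(s_pq,s_pr)\leq d(q,r)$ for all $q,r\in M$. Join $q$ to $r$ by a minimizing segment. If it lies in $U$, the claim is clear. Otherwise, let $a$ and $b$ be its first and last points in the closed set $M\setminus U$. The part of the segment before $a$ lies in $U$, and $s_pa=a$, so $d(s_pq,a)\leq d(q,a)$ by continuity. Likewise $d(b,s_pr)\leq d(b,r)$. Hence
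\[
d(s_pq,s_pr)\leq d(q,a)+d(a,b)+d(b,r)=d(q,r).
\]
As $s_p$ is an involution, it preserves distances. A distance-preserving bijection of a Riemannian manifold is a smooth isometry, by the Myers--Steenrod theorem \cite{MS39}.
\end{proof}

The isometry $s_p$ fixes $p$ and has differential $-I$ there. Since $p$ was arbitrary, $M$ is a compact symmetric space. If its rank were at least two, there would be orthonormal vectors $v,x\in T_pM$ with $R(x,v)v=0$. As $\nabla R=0$, the Jacobi field $A(t)x$ would then be $t$ times a parallel unit field, contradicting \eqref{jper}. So $M$ has rank one, and Theorem~\ref{main} is proved.\qed

\begin{rem}
For a Zoll metric of period $2\pi$ with an adapted complex structure on $TM$, conditions (1) and (2) of Proposition~\ref{odd} still hold, but (3) is not known in advance. It cannot be dropped from that proposition, as $\cot\frac z2+\cot\frac{z-1}2$ shows. Our argument therefore does not recover the Zoll theorems of \cite{BL18,LiS25,S25}. Nor does it address the rigidity theorem for great quadric bundles \cite[Theorem~3.1]{S26}, which needs no complex structure on $TM$ and is of independent interest.
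\end{rem}

\end{document}
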